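\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pol}{\operatorname{pol}}

\begin{document}

\title[The minimal period conjecture for convex Hamiltonians]{The minimal period conjecture for convex Hamiltonians in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabinowitz conjectured in 1978 that a superquadratic Hamiltonian on $\R^{2n}$ has a periodic orbit of any prescribed minimal period $T$. Ekeland and Hofer proved this in 1985 for Hamiltonians with positive definite Hessian. We prove the conjecture for every convex Hamiltonian of class $C^2$ on $\R^4$, however degenerate its Hessian may be. For convex Hamiltonians in any dimension $2n\geq 4$ we obtain a $T$-periodic orbit with minimal period at least $T/(n-1)$, and at least $T/n$ if the Hamiltonian is only $C^1$. The main tool is an iteration inequality for an index defined by closed polygons whose sides are parallel to velocities of the orbit.
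\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the standard complex structure on $\R^{2n}$ and $\om(a,b)=\la Ja,b\ra$ the standard symplectic form. Given $H\in C^1(\R^{2n},\R)$, consider the system
\begin{equation}\label{eq:ham}
\dot x=J\nabla H(x).
\end{equation}
We call $H$ \emph{superquadratic} if
\begin{itemize}
\item[(H1)] $H\geq 0$;
\item[(H2)] $H(z)=o(|z|^2)$ as $z\to 0$;
\item[(H3)] there are $\mu>2$ and $r>0$ such that $0<\mu H(z)\leq\la z,\nabla H(z)\ra$ for $|z|\geq r$.
\end{itemize}
By an \emph{orbit} we always mean a non-constant solution of \eqref{eq:ham}.

Rabinowitz \cite{Rab} proved that a superquadratic Hamiltonian has a $T$-periodic orbit for every $T>0$. A variational argument does not by itself distinguish a simple orbit from an iterate of a shorter one, so the minimal period of this orbit is only known to be $T/k$ for some integer $k\geq 1$. The \emph{minimal period conjecture}, raised in the same paper, asserts that one can always achieve $k=1$.

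The principal positive results concern convex Hamiltonians. After the work of Clarke and Ekeland \cite{CE} on subquadratic systems and of Ambrosetti and Mancini \cite{AM} on a class of superquadratic ones, Ekeland and Hofer \cite{EH} proved the conjecture when $H$ is $C^2$ and $H''(z)$ is \emph{positive definite} for all $z\neq0$. Dong and Long \cite{DL} showed that it suffices to have $H''\geq 0$ along the $T$-periodic orbits, with \emph{positive definite average} on each of them. This still leaves out many convex functions: the average is singular on some orbits of a Hamiltonian as simple as $|z_1|^4+|z_2|^4$. When one assumes only that $H''\geq 0$, the best general estimate known to us is $k\leq 2n$; see \cite{FQ,LL} and \cite[Chapter 13]{Lon}.

The purpose of this paper is to remove all definiteness assumptions when $n=2$, and to improve the estimate to $k\leq n-1$ in higher dimensions. We approximate $H$ by strictly convex Hamiltonians and study how their simple orbits can collapse onto an iterated orbit of $H$. It turns out that such a collapse needs both a resonance and several directions along which $H$ is flat. In dimension four there is no room for both.

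We stress that convexity is used throughout. We do not settle the conjecture for non-convex Hamiltonians, and for convex ones with $n\geq3$, or of class $C^1$, we obtain only the bounds stated below.

\section{Statement of the results}\label{sec:results}

\subsection{Flat directions}

The following two numbers measure the degeneracy of a periodic orbit.

\begin{definition*}
Let $x$ be a periodic orbit of a convex Hamiltonian $H$. We denote by $e(x)$ the codimension of the smallest affine subspace of $\R^{2n}$ containing the image of $x$. If $H$ is $C^2$, the space of flat directions of $x$ is
\[
V(x)=\{v\in\R^{2n}\mid H''(x(t))v=0\text{ for all }t\},
\]
and we set $d(x)=\dim V(x)$.
\end{definition*}

Since $H''\geq0$, the space $V(x)$ is the kernel of the average of $H''$ along $x$. Thus the hypothesis of Dong and Long reads $d(x)=0$. The \emph{multipliers} of $x$ are the eigenvalues of the linearized flow over its \emph{minimal} period.

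\subsection{Statement of the main results}

Our first result describes the only way in which the conjecture can fail for a convex Hamiltonian of class $C^2$.

\begin{thmA}
Let $H\in C^2(\R^{2n},\R)$ be convex and superquadratic, and let $T>0$. Then $H$ has an orbit $x$ with minimal period $T/k$, for some integer $k\geq 1$, such that either $k=1$ or both of the following properties hold:
\begin{itemize}
\item[(a)] some multiplier of $x$ is a $k$-th root of unity different from one;
\item[(b)] $2k-3\leq d(x)\leq 2n-4$.
\end{itemize}
In particular, $k\leq\max\{1,n-1\}$.
\end{thmA}

Taking $n=2$ we obtain the result announced in the title.

\begin{corollary}\label{cor:four}
A convex superquadratic Hamiltonian of class $C^2$ on $\R^4$ has an orbit with minimal period $T$ for every $T>0$.
\end{corollary}

In the next dimension only one exceptional configuration survives.

\begin{corollary}\label{cor:six}
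Let $H$ be a convex superquadratic Hamiltonian of class $C^2$ on $\R^6$ with no orbit of minimal period $T$. Then $H$ has an orbit with minimal period $T/2$ whose multipliers are $1$, with algebraic multiplicity four, and $-1$, with algebraic multiplicity two.
\end{corollary}

The conjecture was formulated for Hamiltonians of class $C^1$, for which there is no linearized flow. Our second result gives a bound in this regularity.

\begin{thmB}
Let $H\in C^1(\R^{2n},\R)$ be convex and superquadratic, and let $T>0$. Then $H$ has an orbit $x$ with minimal period $T/k$, for some integer $k\geq 1$, such that
\[
2k-3\leq e(x)\leq 2n-2 .
\]
In particular, $k\leq n$, and $k=1$ unless $x$ is contained in an affine hyperplane.
\end{thmB}

\begin{remark}
The proofs do not use the theorem of Ekeland and Hofer, which is recovered along the way. Apart from elementary facts, the only external ingredient is the finite-dimensional mountain pass theorem with its Morse index estimate (Theorem \ref{thm:mp}).
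\end{remark}

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:index} defines two indices of a periodic orbit and proves the iteration inequality. Section \ref{sec:dual} constructs orbits of index at most one for strictly convex approximations of $H$. Section \ref{sec:proof} analyzes their limit and proves the results stated above.

\section{The dual index and the polygonal index}\label{sec:index}

Fix $T>0$. All functions of time are $T$-periodic, and integrals without limits are taken over $[0,T]$.

\subsection{The dual index}

Let $L^2_0$ be the subspace of $L^2=L^2(\R/T\Z,\R^{2n})$ formed by the functions with mean zero. For $u\in L^2_0$ let $\Pi u$ be the primitive of $Ju$ with mean zero, and put
\[
B(u,v)=\int\la u,\Pi v\ra\,dt.
\]
Integration by parts shows that $B$ is symmetric. Moreover,
\begin{equation}\label{eq:B}
\|\Pi u\|_\infty\leq\|u\|_1\quad\text{and}\quad|B(u,v)|\leq\|u\|_1\|v\|_1 .
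\end{equation}
Let $A(t)$ be a continuous loop of positive semidefinite symmetric matrices. Define
\[
X_A=\Big\{\xi\in L^2\ \Big|\ \int A\xi\,dt=0\Big\},\qquad
Q_A(\xi)=\int\la A\xi,\xi\ra\,dt-B(A\xi,A\xi).
\]
The \emph{dual index} $\ind(A)$ is the supremum of the dimensions of the subspaces of $X_A$ on which $Q_A$ is negative definite. When $A$ is positive definite, the substitution $v=A\xi$ identifies $Q_A$ with the form
\begin{equation}\label{eq:ekeland}
q_A(v)=\int\la A^{-1}v,v\ra\,dt-B(v,v),\qquad v\in L^2_0,
\end{equation}
and $\ind(A)$ is Ekeland's index \cite{Eke}. For a $T$-periodic solution $x$ of a convex $C^2$ Hamiltonian $H$ we write $\ind(x)=\ind(H''(x(\cdot)))$.

\subsection{The polygonal index}

Let $x$ be a $T$-periodic loop of class $C^1$ and let $y=\dot x$. Denote by $\mathcal C(x)$ the vector space of finitely supported functions $c:[0,T)\to\R$ such that
\begin{equation}\label{eq:closing}
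\sum_t c(t)=0\quad\text{and}\quad\sum_t c(t)y(t)=0 .
\end{equation}
For finitely supported $c$ and $c'$ define
\[
P(c,c')=\sum_{s<t}c(s)c'(t)\,\om(y(s),y(t)).
\]
The difference $P(c,c')-P(c',c)$ equals $\om(\sum c\,y,\sum c'y)$, so $P$ is symmetric on $\mathcal C(x)$. The \emph{polygonal index} $\pol(x)$ is the supremum of the dimensions of the subspaces of $\mathcal C(x)$ on which $P$ is positive definite.

The number $P(c,c)$ is twice the symplectic area of the closed polygon with consecutive sides $c(t)y(t)$. A quadratic form of the same shape, with non-negative weights, appears in Haim-Kislev's formula for the capacity of a polytope \cite{HK}.

Given $c\in\mathcal C(x)$, consider the step functions
\[
a_c(t)=\sum_{s<t}c(s)\quad\text{and}\quad p_c(t)=\sum_{s<t}c(s)y(s),\qquad t\in[0,T).
\]
By \eqref{eq:closing}, when they are regarded as functions on $\R/T\Z$ their jumps at any point $t$ are $c(t)$ and $c(t)y(t)$ respectively. Note that
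\begin{equation}\label{eq:P}
P(c,c')=\sum_t c'(t)\,\om(p_c(t),y(t)).
\end{equation}

\begin{lemma}\label{lem:comparison}
If $x$ is a $T$-periodic orbit of a convex $C^2$ Hamiltonian, then $\pol(x)\leq\ind(x)$.
\end{lemma}

\begin{proof}
Let $A=H''(x(\cdot))$, so that $\dot y=JAy$. For $c\in\mathcal C(x)$ put $\xi=a_cy$ and $w=\xi-p_c$. The jumps of $\xi$ and $p_c$ cancel. Hence $w$ is a continuous, piecewise $C^1$ loop with $\dot w=JA\xi$. It follows that $\xi\in X_A$ and that $\Pi(A\xi)-w$ is constant. Integrating by parts,
\[
Q_A(\xi)=\int\la A\xi,\xi-w\ra\,dt=-\int\la J\dot w,p_c\ra\,dt=\sum_tc(t)\,\om(w(t),y(t)).
\]
Since $\om(w,y)=-\om(p_c,y)$, formula \eqref{eq:P} gives $Q_A(\xi)=-P(c,c)$. Therefore the linear map $c\mapsto\xi$ sends each subspace on which $P$ is positive definite injectively to a subspace on which $Q_A$ is negative definite.
\end{proof}

\subsection{An iteration inequality}

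The next lemma is the consequence of convexity that we need.

\begin{lemma}\label{lem:support}
Let $x$ be a periodic orbit of a convex $C^1$ Hamiltonian and $y=\dot x$. For every $s$, the function $t\mapsto\om(y(s),y(t))$ does not vanish identically. In particular, $y$ has no zeros and $e(x)\leq 2n-2$.
\end{lemma}

\begin{proof}
Let $g=\nabla H(x(s))$, so that $\om(y(s),\cdot)=-\la g,\cdot\ra$. If the function vanished identically, then $\la g,x(t)\ra$ would be constant. The energy $H(x(t))$ is constant as well. The convex function $H-\la g,\cdot\ra$ attains its minimum at $x(s)$, and so it would attain it at every $x(t)$. Thus $\dot x\equiv Jg$, which is impossible for a non-constant loop.
\end{proof}

For orbits with $d(x)=0$, lower bounds for the index of an iterate are the basis of \cite{EH} and \cite{DL}. The following one holds with no assumption on the Hessian, not even its existence.

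\begin{proposition}\label{prop:iteration}
Let $x$ be an orbit of a convex $C^1$ Hamiltonian with period $\tau=T/k$, where $k\geq1$ is an integer. Then, as a $T$-periodic loop, $x$ satisfies $\pol(x)\geq 2k-2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:support}, the function $t\mapsto\om(y(0),x(t)-x(0))$ is not identically zero. Choose $s\in(0,\tau)$ at which its absolute value is maximal and set $D=x(s)-x(0)$. Then
\begin{equation}\label{eq:choice}
\om(y(0),D)\neq0\quad\text{and}\quad\om(y(0),y(s))=0 .
\end{equation}
Let $W$ be the space of functions $c$ supported on the $2k$ points $j\tau$ and $j\tau+s$, $0\leq j<k$, whose values $\alpha_j=c(j\tau)$ and $\beta_j=c(j\tau+s)$ satisfy $\sum\alpha_j=\sum\beta_j=0$. This is a subspace of $\mathcal C(x)$ of dimension $2k-2$. By the second relation in \eqref{eq:choice}, $P$ vanishes on $W\times W$.

We claim that if $c\in W$ and $P(c,c')=0$ for all $c'\in\mathcal C(x)$, then $c=0$. Indeed, by \eqref{eq:P}, the linear functional $c'\mapsto\sum c'(t)\om(p_c(t),y(t))$ on finitely supported functions vanishes whenever the $2n+1$ linear conditions \eqref{eq:closing} hold. It is therefore a linear combination of these conditions. This means that there are $\lambda\in\R$ and $b\in\R^{2n}$ such that
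\begin{equation}\label{eq:kernel}
\om(p_c(t)-b,y(t))=\lambda\quad\text{for all }t.
\end{equation}
Let $p_j$ and $p_j'$ be the values of $p_c-b$ on $(j\tau,j\tau+s)$ and on $(j\tau+s,(j+1)\tau)$ respectively, with $j$ taken modulo $k$. Integrating \eqref{eq:kernel} over these intervals we get
\[
\om(p_j,D)=\lambda s\quad\text{and}\quad\om(p_j',D)=-\lambda(\tau-s).
\]
As $p_j-p'_{j-1}=\alpha_jy(0)$, this yields $\alpha_j\,\om(y(0),D)=\lambda\tau$ for every $j$. By \eqref{eq:choice} the $\alpha_j$ are all equal. Their sum is zero, so they vanish and $\lambda=0$.

Consequently $p_c-b$ equals $p_j$ on a whole interval of length $\tau$. By \eqref{eq:kernel} and periodicity, $\om(p_j,y(t))=0$ for all $t$ and $j$. Since $p_{j+1}-p_j=\beta_jy(s)$, Lemma \ref{lem:support} gives $\beta_j=0$. This proves the claim.

Let $c_1,\dots,c_{2k-2}$ be a basis of $W$. By the claim, the functionals $P(c_i,\cdot)$ on $\mathcal C(x)$ are linearly independent, so there are $c_l'\in\mathcal C(x)$ with $P(c_i,c_l')=\delta_{il}$. The matrix
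\[
P(c_i+\eta c_i',c_l+\eta c_l')=2\eta\,\delta_{il}+O(\eta^2)
\]
is positive definite for small $\eta>0$, and the proposition follows.
\end{proof}

\section{Strictly convex approximations and the dual action}\label{sec:dual}

In this section $H$ is convex, superquadratic and of class $C^1$. Let $\varphi_\ep\geq0$ be a smooth even function with integral one, supported in the ball of radius $\ep$, and define
\[
K_\ep=H*\varphi_\ep\quad\text{and}\quad H_\ep(z)=K_\ep(z)+\tfrac{\ep}{2}|z|^2 .
\]
Then $H_\ep$ is smooth, $H_\ep''\geq\ep\,\mathrm{Id}$, and $H_\ep\geq H$ by Jensen's inequality. As $\ep\to0$ we have $H_\ep\to H$ in $C^1_{\rm loc}$, and in $C^2_{\rm loc}$ if $H$ is $C^2$. Our aim is the following statement.

\begin{proposition}\label{prop:existence}
There are $\ep_j\to0$ and $T$-periodic orbits $x_j$ of $H_{\ep_j}$ with $\ind(x_j)\leq1$ which converge in $C^1$ to a $T$-periodic orbit $x$ of $H$. Each $x_j$ has minimal period $T$.
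\end{proposition}

As in \cite{EH}, the orbits $x_j$ come from a mountain pass for the dual action of Clarke and Ekeland \cite{CE}. We give the details, because we need bounds that are uniform in $\ep$ and we impose no upper bound on the growth of $H$. We use the following standard result; see \cite{Hof,LS,Gho}.

\begin{theorem}\label{thm:mp}
Let $\Psi$ be a $C^2$ function on a finite-dimensional Euclidean space satisfying the Palais-Smale condition. Let $m$ be the infimum, over the paths joining two points $u_0$ and $u_1$, of the maximum of $\Psi$ along the path. If $m>\max\{\Psi(u_0),\Psi(u_1)\}$, then $\Psi$ has a critical point at level $m$ whose Hessian has at most one negative eigenvalue, counted with multiplicity.
\end{theorem}

\subsection{A uniform estimate}

Below, $C$ denotes positive constants that depend only on $H$ and $T$, and $\ep$ is sufficiently small. Put $f(z)=\la z,\nabla H(z)\ra$. Convexity gives $H(\zeta)\geq H(z)+\la\nabla H(z),\zeta\ra-f(z)$ for all $\zeta$. Taking first $\zeta=0$ and then $|\zeta|=1$, and using (H1)--(H3), we obtain
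\begin{equation}\label{eq:growth}
0\leq H\leq f,\qquad|\nabla H|\leq f+C,\qquad\mu H\leq f+C,\qquad H(z)\geq C^{-1}|z|^\mu-C.
\end{equation}
Let $f_\ep=f*\varphi_\ep$. Convolving these inequalities we find
\[
\la z,\nabla K_\ep\ra\geq(1-\ep)f_\ep-C,\qquad\mu K_\ep\leq f_\ep+C,\qquad|z|+|\nabla K_\ep|\leq 2f_\ep+C.
\]
Since $\mu>2$, the function
\[
\ell_\ep(z):=\tfrac12\la z,\nabla H_\ep(z)\ra-H_\ep(z)=\tfrac12\la z,\nabla K_\ep(z)\ra-K_\ep(z)
\]
is at least $C^{-1}f_\ep-C$ for small $\ep$. Hence
\begin{equation}\label{eq:coercive}
\ell_\ep(z)\geq C^{-1}\big(|z|+|\nabla H_\ep(z)|\big)-C .
\end{equation}

\subsection{The mountain pass}

Let $G_\ep$ be the Legendre transform of $H_\ep$. It is smooth, and $\nabla G_\ep$ is the inverse of the diffeomorphism $\nabla H_\ep$. For $N\geq4$ a power of two, let $E_N\subset L^2_0$ consist of the functions that are constant on each of the $N$ equal subintervals of $[0,T]$. Define $\Psi:E_N\to\R$ by
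\[
\Psi(u)=\int G_\ep(u)\,dt-\tfrac12B(u,u).
\]
Writing $z=\nabla G_\ep(u)$, so that $u=\nabla H_\ep(z)$, we have
\begin{equation}\label{eq:identity}
\Psi(u)-\tfrac12d\Psi(u)u=\int\ell_\ep(z)\,dt .
\end{equation}
By \eqref{eq:coercive} the right-hand side is at least $C^{-1}\|u\|_1-C$. Thus Palais-Smale sequences are bounded, and $\Psi$ satisfies the Palais-Smale condition.

We have $\Psi(0)=-T\min H_\ep\leq0$. By (H2) we can fix $\rho>0$ such that $T\max_{|z|\leq\rho}H_\ep\leq\rho^2/4$ for all small $\ep$. Since $G_\ep(u)\geq\rho|u|-\max_{|z|\leq\rho}H_\ep$, it follows from \eqref{eq:B} that
\[
\Psi(u)\geq\rho^2-\tfrac14\rho^2-\tfrac12\rho^2=\tfrac14\rho^2\quad\text{whenever }\|u\|_1=\rho .
\]
Next, let $v$ be a unit vector and let $u_*\in E_4$ take successively the values $v,Jv,-v,-Jv$. Then $B(u_*,u_*)=T^2/8$. The inequality $H_\ep\geq H$ and \eqref{eq:growth} give $G_\ep(u)\leq C(1+|u|^{\mu'})$, where $\mu'=\mu/(\mu-1)<2$. Therefore
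\[
\Psi(su_*)\leq C(1+s^{\mu'})-\tfrac{1}{16}T^2s^2\quad\text{for all }s\geq0 .
\]
Apply Theorem \ref{thm:mp} to the points $0$ and $su_*$, with $s$ large. We get a critical point $u_N\in E_N$ with Morse index at most one and
\begin{equation}\label{eq:level}
\tfrac14\rho^2\leq\Psi(u_N)=\int\ell_\ep(z_N)\,dt\leq C,\qquad z_N:=\nabla G_\ep(u_N).
\end{equation}

\subsection{Proof of Proposition \ref{prop:existence}}

The equation $d\Psi(u_N)=0$ says that $z_N-\Pi u_N$ is orthogonal to $E_N$. Hence, after adding a suitable constant to $\Pi u_N$, we obtain a piecewise linear loop $w_N$ with the following properties: on each subinterval, $z_N$ is the value of $w_N$ at the midpoint, and
\[
\dot w_N=J\nabla H_\ep(z_N).
\]
By \eqref{eq:coercive} and \eqref{eq:level} we have $\|u_N\|_1+\|z_N\|_1\leq C$. This bounds both the length and the mean of $w_N$, so $\|w_N\|_\infty\leq C$. The last equation then gives $\|\dot w_N\|_\infty\leq C$.

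Fix $\ep$. Along a subsequence $N\to\infty$, the functions $w_N$ and $z_N$ converge uniformly to the same $T$-periodic solution $x_\ep$ of the system defined by $H_\ep$, and
\begin{equation}\label{eq:bounds}
\|x_\ep\|_\infty\leq C,\qquad\int\ell_\ep(x_\ep)\,dt\geq\tfrac14\rho^2 .
\end{equation}
Let $A=H_\ep''(x_\ep(\cdot))$. The Hessian of $\Psi$ at $u_N$ is the restriction to $E_N$ of the form \eqref{eq:ekeland} with $A$ replaced by $H_\ep''(z_N)$, and these matrices converge uniformly to $A$. The spaces $E_N$ are nested and their union is dense in $L^2_0$. If $q_A$ were negative definite on a plane, this plane could be chosen in some $E_{N_0}$, and $u_N$ would have Morse index at least two for large $N$. Thus $\ind(x_\ep)\leq1$.

By \eqref{eq:bounds} and the differential equation, there is a sequence $\ep_j\to0$ such that $x_j:=x_{\ep_j}$ converges in $C^1$ to a $T$-periodic solution $x$ of \eqref{eq:ham}, and
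\[
\int\Big(\tfrac12\la x,\nabla H(x)\ra-H(x)\Big)dt\geq\tfrac14\rho^2 .
\]
On a constant solution the integrand equals $-H\leq0$. So $x$ is non-constant, and after discarding finitely many terms the same is true of every $x_j$. Finally, if $x_j$ has minimal period $T/k_j$, then Proposition \ref{prop:iteration} and Lemma \ref{lem:comparison} give $2k_j-2\leq\pol(x_j)\leq\ind(x_j)\leq1$. Hence $k_j=1$. \qed

\section{Proof of Theorems A and B}\label{sec:proof}

Let $x_j\to x$ be given by Proposition \ref{prop:existence}, and let $\tau=T/k$ be the minimal period of $x$. We will deduce the theorems from the next two propositions.

\begin{proposition}\label{prop:limit}
We have $\pol(x)\leq1+e(x)$. If $H$ is $C^2$, then $\ind(x)\leq1+d(x)$.
\end{proposition}

\begin{proposition}\label{prop:resonance}
Suppose that $H$ is $C^2$ and $k\geq2$. Then some multiplier of $x$ is a $k$-th root of unity different from one. Moreover, the algebraic multiplicity $m$ of the multiplier $1$ satisfies
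\[
d(x)+2\leq m\leq2n-2 .
\]
\end{proposition}

Assume these for the moment. Propositions \ref{prop:iteration} and \ref{prop:limit} give $2k-2\leq1+e(x)$, and $e(x)\leq2n-2$ by Lemma \ref{lem:support}. This proves Theorem B.

If $H$ is $C^2$, the same propositions and Lemma \ref{lem:comparison} give
\[
2k-2\leq\pol(x)\leq\ind(x)\leq1+d(x).
\]
When $k\geq2$, Proposition \ref{prop:resonance} supplies (a) and the upper bound in (b). Then $2k\leq2n-1$, that is, $k\leq n-1$. This proves Theorem A and Corollary \ref{cor:four}.

In the situation of Corollary \ref{cor:six} we must have $k=2$. So $-1$ is a multiplier, $d(x)\geq1$ and $3\leq m\leq4$. The eigenvalues $\pm1$ of a symplectic matrix have even algebraic multiplicity, and the corollary follows.

\subsection{Proof of Proposition \ref{prop:limit}}

Both indices are defined on subspaces cut out by linear conditions, and these conditions may become dependent in the limit. In each case we count how many of them are lost.

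\medskip
\noindent{\bf The polygonal index.} Let $S\subset\R\times\R^{2n}$ be the linear span of the vectors $(1,\dot x(t))$. Since $\dot x$ has mean zero, $S$ contains $(1,0)$, and therefore its codimension is $e(x)$. Let $\pi$ be the orthogonal projection onto $S$.

Suppose that $P$ is positive definite on a subspace $F\subset\mathcal C(x)$ of dimension $e(x)+2$. Choose a finite set $\Theta\subset[0,T)$ which contains the supports of the elements of $F$ and such that the vectors $(1,\dot x(t))$, $t\in\Theta$, span $S$. Define
\[
L_j:\R^\Theta\to\R\times\R^{2n},\qquad L_jc=\sum_{t\in\Theta}c(t)\,(1,\dot x_j(t)),
\]
and define $L$ in the same way using $x$. The maps $\pi L_j$ converge to $L$, which is onto $S$ and vanishes on $F$. Hence there are subspaces $F_j\subset\ker\pi L_j$ converging to $F$. For large $j$, the form $P$ associated with $x_j$ satisfies $P(c,c)>0$ for all non-zero $c\in F_j$. The remaining condition $(\mathrm{Id}-\pi)L_jc=0$ consists of $e(x)$ linear equations, so $F_j\cap\mathcal C(x_j)$ has dimension at least two. This contradicts $\pol(x_j)\leq\ind(x_j)\leq1$.

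\medskip
\noindent{\bf The dual index.} Let $H$ be $C^2$. Then $A_j=H_{\ep_j}''(x_j(\cdot))$ converges uniformly to $A=H''(x(\cdot))$. Now let $\pi$ be the orthogonal projection onto $V(x)^\perp$. The matrix $\int A\,dt$ is invertible on $V(x)^\perp$. Hence, for large $j$, so is $\pi\int A_j\,dt$, with uniformly bounded inverse.

Suppose that $Q_A$ is negative definite on a subspace $F\subset X_A$ of dimension $d(x)+2$. For $\xi\in F$ there is a unique $b_j(\xi)\in V(x)^\perp$ such that
\[
\pi\int A_j\big(\xi+b_j(\xi)\big)\,dt=0 .
\]
The maps $b_j$ are linear, and they converge to zero because $\int A\xi\,dt=0$. The condition $\xi+b_j(\xi)\in X_{A_j}$ amounts to $d(x)$ further linear equations. It therefore holds on a subspace $F_j\subset F$ of dimension at least two. By \eqref{eq:B},
\[
Q_{A_j}\big(\xi+b_j(\xi)\big)-Q_A(\xi)\to0
\]
uniformly over unit vectors $\xi\in F_j$. Thus $\ind(x_j)\geq2$ for large $j$, a contradiction. \qed

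\subsection{Proof of Proposition \ref{prop:resonance}}

Let $A=H''(x(\cdot))$ and let $M$ be the time-$\tau$ map of the linear system $\dot\eta=JA\eta$. The first assertion is the classical necessary condition for a bifurcation that multiplies the period; compare \cite{GM,SS}. We include the argument.

Put $\delta_j(t)=x_j(t+\tau)-x_j(t)$. This function does not vanish identically, because $x_j$ has minimal period $T>\tau$. It solves
\[
\dot\delta_j=J\widehat A_j\delta_j,\qquad\widehat A_j(t)=\int_0^1H_{\ep_j}''\big(x_j(t)+\sigma\delta_j(t)\big)\,d\sigma ,
\]
so $\delta_j(0)\neq0$. Since $x$ has period $\tau$, we have $\delta_j\to0$ and $\widehat A_j\to A$ uniformly. A subsequence of $\delta_j/|\delta_j(0)|$ therefore converges, uniformly on $[0,T]$, to a solution $\eta$ of $\dot\eta=JA\eta$ with $|\eta(0)|=1$. The telescoping identity $\sum_{l=0}^{k-1}\delta_j(l\tau)=0$ passes to the limit and gives
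\[
(\mathrm{Id}+M+\dots+M^{k-1})\,\eta(0)=0 .
\]
Hence $M$ has an eigenvalue which is a $k$-th root of unity different from one.

Let $E$ be the generalized eigenspace of $M$ for the eigenvalue $1$. As $M$ is symplectic, $E$ is a symplectic subspace. It is proper by what we have just proved, so $m=\dim E\leq2n-2$.

It remains to bound $m$ from below. The velocity $y=\dot x$ is a $\tau$-periodic solution of the linear system, and every $v\in V(x)$ is a constant solution. Thus $y(0)\in E$ and $V(x)\subset E$. We have $y(0)\notin V(x)$: otherwise $y$ would be constant by uniqueness, and hence zero. Furthermore, for $v\in V(x)$ the function $\om(y(t),v)$ is constant, because the linearized flow is symplectic. It has mean zero, so it vanishes. Consequently
\[
V(x)\oplus\R y(0)\subset\{\zeta\in E\mid\om(y(0),\zeta)=0\}.
\]
The right-hand side is a hyperplane of $E$, since $E$ is symplectic and $y(0)\neq0$. Therefore $d(x)+1\leq m-1$, as required. \qed

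\begin{thebibliography}{99}

\bibitem{AM} A. Ambrosetti, G. Mancini, \emph{Solutions of minimal period for a class of convex Hamiltonian systems}, Math. Ann. 255 (1981), 405--421.

\bibitem{CE} F. Clarke, I. Ekeland, \emph{Hamiltonian trajectories having prescribed minimal period}, Comm. Pure Appl. Math. 33 (1980), 103--116.

\bibitem{DL} D. Dong, Y. Long, \emph{The iteration formula of the Maslov-type index theory with applications to nonlinear Hamiltonian systems}, Trans. Amer. Math. Soc. 349 (1997), 2619--2661.

\bibitem{Eke} I. Ekeland, \emph{Convexity methods in Hamiltonian mechanics}, Springer, Berlin, 1990.

\bibitem{EH} I. Ekeland, H. Hofer, \emph{Periodic solutions with prescribed minimal period for convex autonomous Hamiltonian systems}, Invent. Math. 81 (1985), 155--188.

\bibitem{FQ} G. Fei, Q. Qiu, \emph{Minimal period solutions of nonlinear Hamiltonian systems}, Nonlinear Anal. 27 (1996), 821--839.

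\bibitem{Gho} N. Ghoussoub, \emph{Duality and perturbation methods in critical point theory}, Cambridge University Press, Cambridge, 1993.

\bibitem{GM} D. Gromoll, W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. 3 (1969), 493--510.

\bibitem{HK} P. Haim-Kislev, \emph{On the symplectic size of convex polytopes}, Geom. Funct. Anal. 29 (2019), 440--463.

\bibitem{Hof} H. Hofer, \emph{A note on the topological degree at a critical point of mountainpass-type}, Proc. Amer. Math. Soc. 90 (1984), 309--315.

\bibitem{LS} A. Lazer, S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988), 761--775.

\bibitem{LL} C. Liu, Y. Long, \emph{Iteration inequalities of the Maslov-type index theory with applications}, J. Differential Equations 165 (2000), 355--376.

\bibitem{Lon} Y. Long, \emph{Index theory for symplectic paths with applications}, Birkh\"auser, Basel, 2002.

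\bibitem{Rab} P. Rabinowitz, \emph{Periodic solutions of Hamiltonian systems}, Comm. Pure Appl. Math. 31 (1978), 157--184.

\bibitem{SS} M. Shub, D. Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology 13 (1974), 189--191.

\end{thebibliography}

\end{document}
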